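\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Res}{\mathop{\rm Res}}

\title{Neutrino oscillations in non-uniform matter cannot be reduced to two flavours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that, for the measured neutrino masses and mixing, the 3-flavour (3f) evolution equation has no closed-form solution for \emph{any} non-constant analytic density profile. Nor can it be solved by combining finitely many 2-flavour (2f) problems. At all but countably many energies its differential Galois group contains $SL_3$, so that every oscillation probability, and the T-odd probability difference, is a genuinely 3f function of the baseline. A condition on the mixing is necessary: for $|U_{ej}|^2=1/3$ I find periodic profiles which are exactly solvable at all energies.
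\end{abstract}

\section{INTRODUCTION}

The analytic theory of 3f oscillations in matter rests largely on reductions to two flavours. Akhmedov's review \cite{Akh} sets out the reasons. Constant density is exactly solvable \cite{const}, a general profile is stated to have no closed-form solution, and the problem becomes a 2f one if $\Delta m^2_{21}$ or $U_{e3}$ vanishes. One therefore expands around these limits, or around the adiabatic one \cite{AHLO,series}. Both parameters are now known to be non-zero \cite{fit}.

The statement about closed forms is made in \cite{Akh} without proof, and it concerns a general profile. It leaves room for special solvable profiles, and for an exact 2f reduction that has been overlooked. Exact 3f solutions are known for the exponential and linear profiles, as ${}_2F_2$ functions and Fourier integrals \cite{exp,lin}. Recent work uses constant-density layers or numerical expansions \cite{BPS,recent}.

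The appropriate tool is differential Galois theory \cite{PS}, which also decides whether an equation can be solved through second-order ones \cite{Singer}. The Galois groups of hypergeometric equations are known \cite{Katz}, which bears on individual profiles such as the exponential one. The closest general results are those of Braverman, Etingof and Gaitsgory \cite{BEG} and of Yagasaki \cite{Yag}. They show that solvability by quadratures at generic spectral parameter singles out finite-gap scalar operators and, in a class of decaying $2\times2$ systems, reflectionless potentials. They do not say whether a neutrino density profile can be of this kind. To my knowledge neither this question nor that of an exact 2f reduction has been settled.

In this paper I answer both for the observed parameters and for all analytic profiles at once. Section 2 states the results, Sections 3--6 prove the no-go statements, and Section 7 gives the solvable exceptions.

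\section{THE 3f EVOLUTION EQUATION}

\subsection{Notation}

In the suitably rephased mass basis the evolution equation is
\be
i\psi'=H\psi,\qquad H=\lambda M+V(x)\,Q,\qquad \lambda=1/E. \label{ev}
\ee
Here $V=\sqrt2G_FN_e$, $M={\rm diag}(\mu_j)$ with $\mu_j=m_j^2/2$, and $Q=uu^T$ with $u_j=|U_{ej}|$. I write $w_j=u_j^2$ and $Q_\perp=1-Q$, and $e_j$ for the basis vectors. The parameters $\theta_{23}$ and $\delta_{\rm CP}$ enter only the constant rotation to the flavour basis. Antineutrinos correspond to $V\to-V$, and no sign of $V$ is assumed.

Unless stated otherwise, I assume that

$\bullet$ $V$ is real-analytic and non-constant on an interval $I$;

$\bullet$ all $w_j>0$, and the $\mu_j$ are distinct and not equally spaced.

The evolution matrix $\Psi(x,\lambda)$, with $\Psi(x_0,\lambda)=1$, is entire in $\lambda$. At $\lambda=0$,
\be
\Psi(x,0)=Q_\perp+FQ,\qquad F=\exp\Big(-i\int_{x_0}^xV\Big). \label{F}
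\ee

\subsection{Closed-form and 2f solutions}

Let $\K$ be the field of ``known'' functions. It is generated over $\C$ by $x$, $V$, any fixed countable list of real meromorphic functions on $I$, and all their derivatives.

Fix the energy. A \emph{2f extension} of $\K$ is a field of meromorphic functions on a disc, obtained from $\K$ by finitely many steps of two kinds:

$\bullet$ adjoining the roots of a polynomial;

$\bullet$ adjoining a fundamental matrix of a $2\times2$ linear differential system.

The coefficients at each step may be any functions obtained so far. Integrals and exponentials are special cases of the second step. The definition thus covers solutions by quadratures, arbitrary 2f amplitudes with effective parameters, the adiabatic approximation, and every finite order of the expansions in $\Delta m^2_{21}$ and $U_{e3}$.

The Galois group $\G(\lambda)\subset GL_3(\C)$ consists of the automorphisms of $\K(\Psi)$ that fix $\K$ and commute with $d/dx$. They act by $\Psi\to\Psi g$. An element of $\K(\Psi)$ fixed by all of them lies in $\K$ \cite{PS}.

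\subsection{Results}

{\bf Theorem 1.} {\it Suppose that at least one of the following holds:

(a) $\nu_3$ is the heaviest or the lightest state, and $6w_3\le\min(w_1,w_2)$;

(b) some $w_j$ is irrational;

(c) $\Delta m^2_{21}/\Delta m^2_{31}$ is transcendental, and $(w_1,w_2,w_3)$ is neither $(\frac13,\frac13,\frac13)$ nor a permutation of $(\frac12,\frac14,\frac14)$.

Then $\G(\lambda)\supset SL_3(\C)$ for all but countably many real $\lambda$.}

\medskip
The data give $(w_1,w_2,w_3)\simeq(0.68,0.30,0.022)$ and $\Delta m^2_{21}/|\Delta m^2_{31}|\simeq0.03$ \cite{fit}. Condition (a) therefore holds with a wide margin for both mass hierarchies.

\medskip
{\bf Corollary.} {\it At these energies the probabilities $P_{ee},P_{e\mu},P_{\mu e},P_{\mu\mu}$, as functions of the baseline, are algebraically independent over every 2f extension of $\K$. In particular, no $P_{ab}$ belongs to such an extension, and neither does $\Delta P^T_{e\mu}=P_{e\mu}-P_{\mu e}$.}

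\medskip
{\bf Theorem 2.} {\it Equation (\ref{ev}) is solvable by quadratures, for all masses and energies, if $V$ is a non-constant real solution of
\be
V''+\frac{2}{n^2}V^3=c \label{duff}
\ee
and either $n=3$, all $w_j=\frac13$ and $c$ is any real constant, or $n=4$, $c=0$ and the $w_j$ are a permutation of $(\frac12,\frac14,\frac14)$.}

\section{CONSERVED MATRICES}

A matrix $L(x,\lambda)$ is transported by the evolution, $L(x)=\Psi L(x_0)\Psi^{-1}$, if
\be
iL'=[H,L]. \label{lax}
\ee
I first show that a small Galois group forces the existence of special solutions of this equation.

\subsection{Expansion at low energies}

I use the standard formal diagonalization at $\lambda\to\infty$ \cite{DS}. Look for $G=1+\sum_{k\ge1}G_k\lambda^{-k}$ with off-diagonal $G_k$, and diagonal $\Lambda=\lambda M+\sum_{k\ge0}\Lambda_k\lambda^{-k}$, such that $iG'=HG-G\Lambda$. With $G_0=1$ this reads
\be
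[M,G_{k+1}]=iG_k'-VQG_k+\sum_{s=0}^kG_{k-s}\Lambda_s .
\ee
The diagonal part fixes $\Lambda_k$, starting with $\Lambda_0=V\,{\rm diag}(w_j)$. The off-diagonal part fixes $G_{k+1}$. Define the formal projectors
\be
R_j=G\,e_je_j^T\,G^{-1}=\sum_{k\ge0}R_{j,k}\lambda^{-k}.
\ee
They solve Eq.~(\ref{lax}). If $V^{(s)}$ is given weight $s+1$, then $R_{j,k}$ is a differential polynomial in $V$, homogeneous of weight $k$.

Let $L$ be any solution of (\ref{lax}) in formal Laurent series in $1/\lambda$. The $(j,l)$ entry $t$ of $G^{-1}LG$ obeys
\be
it'=[\lambda(\mu_j-\mu_l)+O(1)]\,t. \label{lead}
\ee
Comparison of the leading powers gives $t=0$ for $j\ne l$. Hence $L=\sum_jc_j(\lambda)R_j$ with $x$-independent $c_j$. Applied to the idempotent $R_j^\dagger$, with $\lambda$ treated as real, this gives $R_j^\dagger=R_j$.

\subsection{Consequences of a small Galois group}

{\bf Lemma.} {\it Suppose that $\G(\lambda)\not\supset SL_3$ for uncountably many real $\lambda$. Then, for a suitable $x_0$, one of the following holds.

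(I) One $R_j$ is rational in $\lambda$, and its series converges for $x$ near $x_0$ and large $|\lambda|$.

(II) All three $R_j$ converge in such a region, and Eq.~(\ref{lax}) has a non-scalar solution polynomial in $\lambda$.}

\medskip
{\it Proof.} Let $\K_0$ be the countable differential field generated over $\mathbb{Q}(i,\mu_j,u_j)$ by the functions that define $\K$. Let $C_0$ be its field of constants. Choose one of the given values, $\lambda_0$, that is transcendental over $C_0$. Choose $x_0$ to be neither a zero nor a pole of any non-zero element of $\K_0$. The passage to a generic spectral parameter follows \cite{BEG}.

(1) \emph{An invariant tensor.} Since $H$ is Hermitian, the orthogonal complement of a subspace of $\K^3$ stable under $d/dx+iH$ is also stable. So $\G(\lambda_0)$ acts completely reducibly and is reductive. Together with the scalars it generates a proper reductive subgroup of $GL_3$.

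A reductive group is the subgroup of $GL_3$ that fixes all its invariant tensors \cite{Del}. Hence, for some $N$, there is an operator $T_0\ne0$ on $(\C^3)^{\otimes N}$ that commutes with $\G(\lambda_0)$ and is orthogonal to all $GL_3$-invariant operators. The operator $T=\Psi^{\otimes N}T_0(\Psi^{-1})^{\otimes N}$ has entries in $\K$ and satisfies
\be
iT'=[H^{(N)},T], \label{T}
\ee
where $X^{(N)}$ is the sum of the actions of $X$ on the $N$ factors.

(2) \emph{Extension to all energies.} The ring $\mathcal R=\K_0\otimes_{C_0}\C$ has no proper non-zero differential ideal. Indeed, expand the non-zero elements of an ideal in a $C_0$-basis of $\C$, take one with the fewest terms, and normalize one coefficient to 1. Its derivative has fewer terms and so vanishes. The element is therefore a non-zero constant.

Thus $\mathcal R$ embeds in $\K$, which is its field of fractions, and $\lambda_0$ is transcendental over $\K_0$. By (\ref{T}) the common denominators of the entries of $T$ form a differential ideal, so these entries lie in $\mathcal R$.

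Expand $T$ in a basis of $\C$ over $C_0(\lambda_0)$, take a non-zero component, and clear its constant denominators. The result solves (\ref{T}), is polynomial in $\lambda_0$ over $\K_0$, and is still orthogonal to the invariant operators. By transcendence it solves (\ref{T}) identically in $\lambda$. Call it $T$ again.

(3) \emph{The stabilizer.} Let $\mathfrak g$ be the Lie algebra of matrices $X$ over $\K_0(\lambda)$ for which $X^{(N)}$ commutes with $T$ and $T^\dagger$. It contains the scalars, is closed under $\dagger$, and is not all of $\mathfrak{gl}_3$.

Extend the scalars to formal Laurent series in $1/\lambda$. The argument of Eq.~(\ref{lead}), applied to $T$ and $T^\dagger$, shows that $X_0=\sum_j\mu_jR_j$ belongs to the extended algebra. The six differences $\mu_j-\mu_l$ are distinct. Decomposing under ${\rm ad}\,X_0$, we find that the algebra is the sum of a subspace of ${\rm span}(R_j)$ and some of the lines $R_j\,\mathfrak{gl}_3\,R_l$, $j\neq l$.

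The set of pairs $(j,l)$ that occur is symmetric, because of $\dagger$. It cannot link all three indices, since commutators would then give all of $\mathfrak{gl}_3$. So the commutant of $\mathfrak g$ is spanned either by $R_j$ and $1-R_j$ for one $j$, or by $R_1,R_2,R_3$. This commutant is defined by linear equations over $\K_0(\lambda)$.

(4) \emph{The two cases.} In the first case take a non-scalar element of the commutant over $\K_0(\lambda)$. Its simple and double eigenvalues lie in $\K_0(\lambda)$, and hence so do the entries of its eigenprojector $R_j$. This gives (I).

In the second case the commutant contains a matrix $Z$ with distinct eigenvalues, which can be taken polynomial in $\lambda$. The leading coefficient of its discriminant does not vanish at $x_0$. Its eigenprojectors, which are the $R_j$, are therefore analytic for $x$ near $x_0$ and large $|\lambda|$.

Write $Z(x_0,\lambda)=\sum_jc_j(\lambda)R_j(x_0,\lambda)$. Then
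\be
L=\sum_jc_j(\lambda)R_j(x,\lambda)=\Psi Z(x_0,\lambda)\Psi^{-1}.
\ee
The last expression is entire in $\lambda$, and the middle one has polynomial growth. So $L$ is a polynomial, which gives (II). $\square$

\medskip
It remains to exclude (I) and (II).

\section{NO EXACT DECOUPLING OF ONE STATE}

This section excludes (I), without using conditions (a)--(c). Relabel the states so that the rational projector is $R_1$, and shift $M$ so that $\mu_1=0$.

\subsection{A polynomial solution}

Choose a polynomial vector $f(x_0,\lambda)$, without zeros, that spans the range of $R_1(x_0,\lambda)$. Put $f=\Psi f(x_0,\lambda)$. For large $|\lambda|$, $f$ is its own first component times $R_1e_1/(R_1)_{11}=e_1+O(1/\lambda)$. Since $\mu_1=0$, the logarithmic derivative in $x$ of that component is $O(1)$. So $f$ is entire in $\lambda$ with polynomial growth:
\be
f=\sum_{k=0}^df_k(x)\lambda^k,\qquad if_k'=Mf_{k-1}+VQf_k, \label{fk}
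\ee
for $0\le k\le d+1$, with $f_{-1}=f_{d+1}=0$.

For real $\lambda$ the norm of $f$ is conserved. Hence all $f_k$ are bounded, and $|f_0|$ and $|f_d|$ are non-zero constants. Write $f_{k,l}$ for the components. The equations with $k=d+1$ and $k=d$ give $f_d\propto e_1$ and
\be
\mu_lf_{d-1,l}=-Vu_1u_lf_{d,1},\qquad l=2,3. \label{Vf}
\ee
Using (\ref{Vf}) to eliminate $V$ turns (\ref{fk}) into an autonomous analytic system, whose solution stays in a compact set. Therefore $V$ and $f$ continue analytically to the whole real axis, and they are bounded there together with all their derivatives.

Let $c=f_0(x_0)$, so that $f_0=(Q_\perp+FQ)c$. The bounded vector $g=(Q_\perp+\bar FQ)f_1$ obeys
\be
ig'=(Q_\perp+\bar FQ)\,M\,(Q_\perp+FQ)\,c. \label{g}
\ee

I shall use the elementary fact that a function with bounded derivative tends to zero at $\pm\infty$ if it is integrable or has a primitive with finite limits.

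\subsection{The potential must vanish at infinity}

Put $\alpha_\pm=w_2\mu_2^{\pm1}+w_3\mu_3^{\pm1}$. If both vanished we would have $\mu_2=-\mu_3$, which is the excluded equal spacing.

(1) Let $\alpha_-\ne0$. Equations (\ref{fk}) and (\ref{Vf}) give
\be
i\,(f_{d-1,1}/f_{d,1})'=-w_1\alpha_-V^2 .
\ee
So $V^2$ is integrable, and $V\to0$ at $\pm\infty$.

(2) Let $\alpha_+\ne0$. Write $c=c_eu+\chi$ with $\chi\perp u$. Let $B$ be $Q_\perp MQ_\perp$ acting on $u^\perp$, and let $\beta=Q_\perp Mu\neq0$. Then $\det B=w_1\mu_2\mu_3\ne0$, and $\det M=0$ gives $\beta^TB^{-1}\beta=\alpha_+$. Equation (\ref{g}) splits into
\be
iQ_\perp g'=B\chi+Fc_e\beta,\qquad iu^Tg'=\alpha_+c_e+\bar F\beta^T\chi .
\ee
As $g$ is bounded and $c\neq0$, the first equation requires $c_e\ne0$ and $B\chi=-zc_e\beta$, with a constant $z$ for which $F-z$ has a bounded primitive. The right-hand side of the second equation becomes $\alpha_+c_e(1-z\bar F)$, so $|z|=1$.

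The non-negative function ${\rm Re}(1-z\bar F)$ is then integrable. Thus $F\to z$, and $V=iF'/F\to0$ at $\pm\infty$.

\subsection{The contradiction}

Since $V\to0$, downward induction on $k$ in (\ref{fk}) shows that $f_{k,2}$ and $f_{k,3}$ tend to zero at $\pm\infty$ for all $k$. For $k=0$ this says that $c_l+(F-1)u_l\,u^Tc\to0$ for $l=2,3$.

Here $u^Tc\ne0$, since otherwise $c$ would be both parallel to $e_1$ and orthogonal to $u$. So $F$ has the same limit at both ends. Rescale $F$ and $f$ by constants so that $F\to1$ and $f_0=(Q_\perp+FQ)e_1$. Equation (\ref{g}), now with $c=e_1$, gives
\be
ig_l'=u_1u_l\left[\mu_l(F-1)+\alpha_+|F-1|^2\right],\qquad l=2,3,
\ee
and $g_l\to0$ at both ends. Divide by $u_l$, subtract the two equations and integrate:
\be
(\mu_2-\mu_3)\int_{-\infty}^{\infty}(F-1)\,dx=0 .
\ee
But ${\rm Re}(F-1)\le0$, with equality only where $F=1$. Therefore $F\equiv1$ and $V\equiv0$, a contradiction.

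\section{NO EXACT DIAGONALIZATION}

Assume now (II). I show that $V$ is meromorphic in the complex plane, find its form near the poles, and conclude that it is constant.

\subsection{Continuation to complex $x$}

This step is the loop-group argument of \cite{SW}. The columns of $G$ are $R_je_j/(R_j)_{jj}$. So $G$ and $\Lambda$ converge, and $G$ is invertible, for $x$ near $x_0$ and $|\lambda|\ge\rho$, where $\rho$ can be taken arbitrarily large. In that region
$$\Psi\,G(x_0,\lambda)=G(x,\lambda)\exp\Big(-i\int_{x_0}^x\Lambda\Big).$$
Define
\be
Y={\rm diag}(F^{-w_j})\,\Psi,\qquad \gamma_x=G(x_0,\lambda)\,e^{i\lambda M(x-x_0)} .
\ee
Then $Y$ is entire in $\lambda$, while $Y\gamma_x=1+O(1/\lambda)$ is analytic for $|\lambda|\ge\rho$.

Let $\Pi_+$ project onto the non-negative powers of $\lambda$ on the circle $|\lambda|=\rho$. We have $\Pi_+(Y\gamma_x)=1$. The Toeplitz operator $Y\mapsto\Pi_+(Y\gamma_x)$ on the Hardy space is Fredholm, because its symbol is continuous and invertible. It is entire in $x$. It is invertible at $x_0$, where the symbol extends invertibly to the exterior of the circle, including $\infty$.

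A holomorphic Fredholm family that is invertible at one point has a meromorphic inverse \cite{GS}. Hence $Y$ is meromorphic in $x\in\C$ for every $\lambda$.

By Eq.~(\ref{F}), $Y_{jl}(x,0)=F^{-w_j}[\delta_{jl}+(F-1)u_ju_l]$. Comparing diagonal and off-diagonal entries, we see that every $F^{w_j}$ is meromorphic. So are $F$, $\Psi$ and $V=iF'/F$. Near any pole, placed at $x=0$,
\be
V=\frac{in}{x}+v_0+v_1x+\dots,\qquad n_j\equiv nw_j\in\mathbb Z,\quad n\ne0 . \label{pole}
\ee
Under condition (b) there can be no poles at all.

\subsection{The form of the poles}

I claim that under (a) or (c)
\be
v_0=v_1=v_2=v_3=0. \label{vanish}
\ee
As $V$ is real on $I$, complex conjugate poles have opposite $n$ and conjugate $v_s$. It is therefore enough to take $n>0$.

Suppose that the first non-zero coefficient is $v_{k-1}$, with $1\le k\le4$. In the variable $\xi=\lambda x$ the Hamiltonian is
\be
M+\left[\frac{in}{\xi}+\lambda^{-k}v_{k-1}\xi^{k-1}+O(\lambda^{-k-1})\right]Q .
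\ee
The monodromy around $|\xi|=1$ is trivial for all large $\lambda$, because $\Psi$ is meromorphic. Its term of order $\lambda^{-k}$ gives
\be
\Res_{\xi=0}\ \xi^{k-1}(\tilde\psi u)(u^T\psi)=0. \label{mono}
\ee
Here $\psi$ is any solution for $H_0=M+(in/\xi)Q$, and $\tilde\psi$ is any row solution of the adjoint equation $-i\tilde\psi'=\tilde\psi H_0$.

These solutions are explicit. Let $p(t)=\prod_j(t-\mu_j)^{n_j}$ and
\be
\psi_l=u_l\Res_{t=\mu_j}\frac{e^{-it\xi}}{(t-\mu_l)p(t)},\qquad
\tilde\psi_l=u_l\int_{\mu_1}^\infty\frac{e^{it\xi}p(t)}{t-\mu_l}\,dt . \label{laplace}
\ee
The integral is evaluated for ${\rm Im}\,\xi>0$ and continued. Let $\chi_j$ and $\tilde\chi$ be the same expressions without the factor $u_l/(t-\mu_l)$. Since $p'/p=n\sum_lw_l/(t-\mu_l)$, integration by parts gives
\be
u^T\psi=-i\xi\chi_j/n,\qquad \tilde\psi u=-i\xi\tilde\chi/n .
\ee
Both differential equations follow at once. The choices $j=1,2,3$ give three independent entire solutions $\psi$.

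For any $t$, split the integral $\tilde\chi$ at $t$. This shows that $\tilde\chi$ equals $e^{it\xi}\sum_{r\ge0}p^{(r)}(t)(i/\xi)^{r+1}$ plus an entire function of $\xi$. Therefore
$$\Res_{\xi=0}\xi^{k+1}\tilde\chi\, e^{-it\xi}=i^{k+2}p^{(k+1)}(t),$$
and Eq.~(\ref{mono}) with $j=3$ becomes
\be
\rho_k\equiv\Res_{t=\mu_3}\frac{p^{(k+1)}(t)}{p(t)}=0 . \label{rho}
\ee

Put $h=p'/p$. Up to derivatives, which have no residue, $p^{(k+1)}/p$ equals $h^2$, $h^3$, $h^4-h'^2$ and $h^5-5hh'^2$ for $k=1,2,3,4$. Let $a=n_3$, $b_l=1/(\mu_3-\mu_l)$ and $S_r=n_1b_1^r+n_2b_2^r$. Then
$$h=\frac{a}{t-\mu_3}+\sum_{r\ge0}(-1)^rS_{r+1}(t-\mu_3)^r,$$
and one finds
\begin{align}
\rho_1&=2aS_1,\nonumber\\
\rho_2&=3a\,[S_1^2-aS_2],\nonumber\\
\rho_3&=4a\,[S_1^3-3aS_1S_2+(a^2+1)S_3],\\
\rho_4&=5a\,[S_1^4-6aS_1^2S_2+(2a^2+1)S_2^2\nonumber\\
&\qquad\quad+4(a^2+1)S_1S_3-a(a^2+5)S_4].\nonumber
\end{align}

\emph{Condition (a).} The $b_l$ have the same sign, and by homogeneity we may take them positive. Then $6ab_l\le n_lb_l<S_1$, so $6aS_{r+1}<S_1S_r$. In particular $6aS_2<S_1^2$ and $6aS_4<S_1S_3$. All four $\rho_k$ are thus positive, contrary to (\ref{rho}).

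\emph{Condition (c).} The ratio $b_1/b_2$ is transcendental, so $\rho_k$ must vanish identically as a polynomial in $b_1,b_2$. This is impossible for $\rho_1$, and for $\rho_2$ because of its $b_1b_2$ term.

For $\rho_3$, the mixed terms give $n_1=n_2=a$, and the $b_1^3$ term then gives $a=1$.

For $\rho_4$, the terms $b_1^4$ and $b_1^3b_2$, and their mirror images, give for $l=1,2$
\be
(n_l-a)(n_l^2-5an_l+a^2+5)=0,\qquad n_l^2-3an_l+a^2+1=0 .
\ee
Hence $(a,n_l)$ is $(1,1)$, $(1,2)$ or $(2,1)$. The $b_1^2b_2^2$ term is proportional to $3n_1n_2-3a(n_1+n_2)+2a^2+1$, which rules out $(n_1,n_2,a)=(2,2,1)$. Only $(1,1,1)$ and the permutations of $(2,1,1)$ remain, and these are excluded by (c).

This proves Eq.~(\ref{vanish}).

\subsection{A differential equation for the profile}

Subtract the trace from the polynomial solution $L=\sum_jc_jR_j$. Let $c_j=c_j^0\lambda^q+\dots$, where the $c^0_j$ sum to zero and are not all zero. For $k>q$ the coefficient of $\lambda^{q-k}$ vanishes:
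\be
\sum_jc_j^0R_{j,k}+(\mbox{terms of lower weight})=0 . \label{term}
\ee
The only monomial of total degree $k$ here is $V^k$. Taking $V$ constant shows that its coefficient is that of $z^k$ in $A(z)=\sum_jc^0_jr_j(z)$, where $r_j(z)$ are the eigenprojectors of $M+zQ$.

If all these coefficients vanished, $A(z)$ would be a polynomial. As ${\rm tr}\,AA^\dagger=\sum_j|c_j^0|^2$ for real $z$, it would be constant. It would then be a diagonal matrix commuting with $Q$, hence a scalar, which is impossible. So some entry of (\ref{term}) has the form
\be
V^k=\Omega(V,V',V'',\dots),\qquad \deg\Omega\le k-1, \label{ode}
\ee
where $\Omega$ is a polynomial with constant coefficients.

\subsection{End of the proof of Theorem 1}

Consider
\be
W=2V'^2-VV''=V^3\,(1/V)'' .
\ee
At a pole, Eq.~(\ref{vanish}) gives $1/V=x/(in)+O(x^6)$, so $W=O(x)$. Thus $W$ is entire and vanishes at every pole of $V$. I show that $W\equiv0$, using Nevanlinna theory in the manner of \cite{Er}.

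Let $V$ be transcendental. Write $m$, $N$ and $T=m+N$ for the proximity, counting and characteristic functions. Write $S(r)$ for any quantity that is $o(T(r,V))$ outside a set of finite measure.

Clunie's lemma \cite{Laine} states that if $V^{k-1}\Omega_1=\Omega$, for differential polynomials with constant coefficients and $\deg\Omega\le k-1$, then $m(r,\Omega_1)=S(r)$. By (\ref{ode}), $m(r,V)=S(r)$. The lemma on the logarithmic derivative then gives $T(r,W)=m(r,W)=S(r)$. If $W\not\equiv0$, the first main theorem yields
\be
T(r,V)=N(r,V)+S(r)\le N(r,1/W)+S(r)=S(r),
\ee
which is absurd.

If $V$ is rational, Eq.~(\ref{ode}) forces it to be bounded at infinity. The polynomial $W$ then tends to zero there, so again $W\equiv0$.

It follows that $1/V$ is a non-constant linear function with real coefficients. So $V$ has a pole with real residue, contrary to (\ref{pole}). This excludes (II) and proves Theorem 1. $\square$

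\section{PROBABILITIES AND T VIOLATION}

I now prove the Corollary. Each step in a 2f extension is a Picard--Vessiot extension whose group has dimension at most 4. In passing to the larger base field, the Galois group of (\ref{ev}) is replaced by a normal subgroup. The quotient by this subgroup is also a quotient of the group of the step \cite{PS,Singer}. Every homomorphism from $SL_3$ to an algebraic group of dimension below 8 is trivial. Hence the Galois group still contains $SL_3$ over any 2f extension $\K'$.

Let $\mathcal S$ be the evolution matrix in the flavour basis. For real $x$ one has $P_{ab}=\mathcal S_{ba}(\mathcal S^{-1})_{ab}$. Suppose that the four probabilities obey a non-trivial polynomial relation over $\K'$. It remains true after $\mathcal S\to\mathcal Sg$, for every $g\in SL_3$.

Evaluate it at a point where its coefficients are finite and not all zero. Up to a scalar factor, which cancels in $P_{ab}$, the matrix $\mathcal Sg$ runs over all invertible matrices, and in particular over all unitary ones. The four squared moduli of a $2\times2$ block of a unitary $3\times3$ matrix fill a set with non-empty interior in $\mathbb R^4$. So the polynomial vanishes identically, a contradiction.

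Finally, by unitarity each $P_{ab}$ is a non-constant affine function of these four probabilities, and so is $\Delta P^T_{e\mu}$. $\square$

\medskip
Here $\Delta P^T_{e\mu}$ is the flavour-interchange asymmetry of \cite{Akh,AHLO}, called the improper T test in \cite{BPS}. It is known to be absent for two flavours. The Corollary says that in non-uniform matter it cannot be obtained algebraically from $P_{ee}$, $P_{\mu\mu}$, $P_{e\mu}+P_{\mu e}$ and any finite set of 2f amplitudes. This holds for every $\delta_{\rm CP}$. In particular it holds for $\delta_{\rm CP}=0$, where the whole asymmetry is matter-induced.

The same proof applies inside each non-uniform layer of a piecewise analytic profile. The earlier layers only multiply $\mathcal S$ on the right by a constant matrix.

\section{TWO SOLVABLE CASES}

\subsection{Proof of Theorem 2}

A non-constant real solution of (\ref{duff}) obeys $V'^2={\rm const}+2cV-V^4/n^2$, and this quartic has simple roots. So $V$ is an elliptic function, periodic on the real axis. Substituting a Laurent series in (\ref{duff}) gives, at each pole,
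\be
V=\pm\frac{in}{x}-\frac c4\,x^2+O(x^3).
\ee
In both cases of the theorem, $V=\pm in/x+O(x^{n-1})$ and all $nw_j$ are integers.

Take the upper sign and look for $\psi=\sum_{k\ge0}\psi_kx^k$. The recursion is
\be
(k-nQ)\psi_k=-i\lambda M\psi_{k-1}-i\sum_{s=0}^{k-1}v_sQ\psi_{k-1-s},\qquad Q\psi_0=0 .
\ee
The only possible obstruction is at $k=n$. Up to that order the $v_s$ enter only through $v_{n-1}Q\psi_0=0$. The obstruction is therefore the same as for $V=in/x$, where it vanishes by (\ref{laplace}). So the local monodromy is trivial. The poles with the lower sign are the complex conjugates of these, and $\Psi(x,\lambda)^{-1}=\Psi(\bar x,\bar\lambda)^\dagger$ gives the same result there.

Equation (\ref{ev}) is thus a Fuchsian system on a torus, with monodromy generated by two commuting period matrices. This is the setting of Picard's theorem \cite{Pic}. The Galois group over $\C(V,V')$ is the Zariski closure of the monodromy group \cite{PS}. It is abelian, so the system is solvable by quadratures. $\square$

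\medskip
For $n=3$, $c>0$ and a small amplitude, $V$ is positive everywhere and describes ordinary matter with a periodic density.

\subsection{Explicit solution for $w_j=1/3$}

Shift $M$ so that ${\rm tr}\,M=0$. Put $D=i\,d/dx$, $v=V/3$ and $\prod_j(t-\lambda\mu_j)=t^3+A_1t+A_0$. The vector
\be
\psi_j=u_j\prod_{l\ne j}(D-\lambda\mu_l)\,(F^{1/3}\eta)
\ee
solves (\ref{ev}) if $[(D-2v)(D+v)^2+A_1D+A_0]\,\eta=0$.

By Eq.~(\ref{duff}), the function $\wp=(iv'-v^2)/2$ obeys $\wp''=6\wp^2+{\rm const}$. It is therefore a Weierstrass function of $z=x-x_*$ for some complex $x_*$. The equation for $\eta$ becomes
\be
\eta'''-(6\wp(z)+A_1)\,\eta'+i(A_0-c/3)\,\eta=0, \label{picard}
\ee
which is a classical equation of Picard \cite{Pic}. Take
\be
\eta=\frac{\sigma(z+s)}{\sigma(z)\sigma(s)}\,e^{(\kappa-\zeta(s))z},
\ee
whose expansion at $z=0$ is
$$\eta=\frac1z+\kappa+\frac{\kappa^2-\wp(s)}2\,z+\frac{\kappa^3-3\kappa\wp(s)-\wp'(s)}6\,z^2+\dots$$
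The poles on the left of (\ref{picard}) cancel if
\be
\wp(s)=\kappa^2-\frac{A_1}3,\qquad \wp'(s)=-2\kappa^3+A_1\kappa-\frac i2\Big(A_0-\frac c3\Big). \label{sk}
\ee
The left-hand side is then entire and has the same period multipliers as $\eta$. If it were non-zero it would be an exponential, and $\eta$ divided by it would be an elliptic function with one simple pole, which is impossible. So it vanishes.

Inserting (\ref{sk}) in $\wp'^2=4\wp^3-g_2\wp-g_3$ gives an equation for $\kappa$, which is cubic when $A_0\ne c/3$. Each root yields an exact solution.

\section{CONCLUSIONS}

For the observed masses and mixing, constant density is the only analytic profile for which 3f oscillations are solvable by quadratures at generic energy. For every other analytic profile, no finite combination of 2f amplitudes, integrals and algebraic operations gives any oscillation probability exactly. This replaces the remark on general profiles in \cite{Akh} by a theorem on all of them. It also shows that the familiar 2f reductions, which are exact for $\Delta m^2_{21}=0$ or $U_{e3}=0$, have no exact counterpart at the physical point.

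The result is sensitive to the electron row of the mixing matrix. For a transcendental ratio of the mass splittings, exactly two patterns admit solvable non-uniform profiles: $(\frac13,\frac13,\frac13)$ and $(\frac12,\frac14,\frac14)$, up to permutations. I have not classified the equally spaced spectra, nor a countable set of other parameter values. All of these lie far from the data.

The theorem concerns finite expressions for the dependence on the baseline at fixed energy. It does not exclude infinite series, integral representations, simple asymptotic formulas of the Landau--Zener type, or accurate 2f approximations.

\end{document}
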